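\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Dynamically stable switching of persistent currents in rotating ring
lattices at any interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating ring lattice with $M$ sites can change the circulation of a
Bose-Einstein condensate by $M$ quanta through its lowest Bloch band. That
path crosses a dynamical instability, and it breaks into a swallowtail at
strong interaction. We prove, for the one-dimensional Gross-Pitaevskii
equation, that both obstacles can be avoided for every $M$ and every repulsive
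interaction strength. If a sufficiently shallow lattice is switched on above
the Landau velocity and then slowed down, a train of $M$ pinned dark solitons
joins the two currents, and every state on the way is dynamically stable
against all perturbations of the ring. The key step is an inequality showing
that the negative-energy modes of a dark-soliton train never resonate with
other modes of the same quasimomentum. A switch of duration $T$ then amplifies
small initial errors by a factor independent of $T$, and its own error decays
faster than any power of $1/T$.
\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensates in optical lattices combine a band structure with the
nonlinearity of a superfluid \cite{Morsch}. Their stationary flows are
nonlinear Bloch waves, and two effects limit how far these can be followed
along a band. The waves become dynamically unstable when a negative-energy
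excitation resonates with a positive-energy one \cite{WuNiu}. At strong
interaction the band also folds into a swallowtail, so that slow driving ends
in a jump \cite{Loops}.

Both effects matter in rings, where persistent currents produced by a rotating
weak link are born in abrupt phase slips \cite{WeakLink}. Mu\~noz Mateo
\emph{et al.} \cite{Source} proposed a smooth alternative: as an $M$-site ring
lattice is spun up, the lowest Bloch wave evolves from winding number $0$ to
winding number $M$. They also identified its limitations. The path exists only
below the swallowtail threshold $\eta_1=\pi Ms/8$, where $\eta$ is the
interaction per site and $s$ the lattice depth. Even there it is partly
unstable. For $M=3$, $s=2$ and $\eta=1$ they found instability at rotation
rates between $0.92$ and $2.08$, in a sweep from $0$ to $3$. Noise grows
exponentially with the time spent in such a window, so the sweep cannot be made
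arbitrarily slow.

A second route uses the dark-soliton trains that connect ring currents without
a lattice \cite{Carr,Kanamoto}. Fialko \emph{et al.} \cite{Fialko} introduced
the reversed sweep on which we rely, in which a weak potential starts above the
critical velocity and is slowed down. For one soliton they supported its
stability with a two-mode model and numerical calculations, and they suggested
that several solitons could produce higher currents. Related work has used
autoresonant driving \cite{Borich} and a rotating $\delta$ link, with numerical
examples of up to five quanta \cite{PerezObiol}. The continuation of the trains
into a ring lattice has been studied numerically \cite{HuangDas}. Control
theory shows that states of different winding can be approximately connected
\cite{Nersesyan}, which is a different question from the existence of a stable
stationary path.

To our knowledge, no stable path has been established for general $M$ and
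interaction. Without a lattice the trains are known to be linearly stable
\cite{Bottman,GallayHaragus,GallayPelinovsky}, but this rests on integrability,
which the lattice destroys. A train of $M$ solitons has $M$ negative-energy
modes. If one of them crossed a positive-energy mode of the same quasimomentum
anywhere on the path, an arbitrarily weak lattice could open an instability
window.

The present work shows that no such crossing occurs, at any soliton depth,
velocity or density. From this we obtain a stable $M$-quantum switch for every
$M$ and every $\eta>0$, with error bounds for the full nonlinear evolution. The
trains and their exact excitation modes are taken from
Refs.~\cite{Carr,Bottman}. The new results are the absence of resonances
(Lemma~\ref{lem:nores}) and the stable path (Theorem~\ref{thm:path}). The
lattice must be shallower than a threshold that depends on $M$ and $\eta$,
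which we prove to be positive but do not evaluate.

\section{System: the ring lattice}

In the ring units of Ref.~\cite{Source}, and in the frame of a lattice rotating
at the rate $\hat\Omega$, the Gross-Pitaevskii equation is
\begin{equation}
i\partial_{\hat t}\hat\psi=\Big\{\tfrac12(-i\partial_\theta-\hat\Omega)^2
+\tfrac{sM^2}{8}\sin^2\tfrac{M\theta}{2}+\hat g|\hat\psi|^2\Big\}\hat\psi ,
\end{equation}
with $\oint|\hat\psi|^2d\theta=N$ and $\eta=\hat gN/M>0$. We set $x=M\theta$,
$t=M^2\hat t$, $\Psi=\sqrt{\hat g}\,\hat\psi/M$, and drop a uniform potential:
\begin{equation}
i\partial_t\Psi=\tfrac12(-i\partial_x-\kappa)^2\Psi-\epsilon\cos x\,\Psi
+|\Psi|^2\Psi .
\label{eq:GP}
\end{equation}
The ring now has length $2\pi M$. With $\av{\cdot}$ the spatial average, the
parameters are
\begin{equation}
\kappa=\frac{\hat\Omega}{M},\qquad \epsilon=\frac{s}{16},\qquad
\gamma\equiv\av{|\Psi|^2}=\frac{\eta}{2\pi M}.
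\end{equation}
Both $\kappa$ and $\epsilon$ may depend on time. The currents with winding
numbers $0$ and $M$ are $\sqrt\gamma$ and $\sqrt\gamma\,e^{ix}$. Stationary
states solve
\begin{equation}
F(\psi)\equiv\tfrac12(-i\partial_x-\kappa)^2\psi-\epsilon\cos x\,\psi
+|\psi|^2\psi-\mu\psi=0 .
\label{eq:stat}
\end{equation}
The mirror map $\psi\to-e^{ix}\bar\psi$, $\kappa\to1-\kappa$ preserves this
equation and all stability properties. Primes denote $x$ derivatives,
$(w_1,w_2)=\mathrm{Re}\av{\bar w_1w_2}$ is the real scalar product, and
$\|\cdot\|$ is the Sobolev $H^1$ norm on the ring.

\subsection{Linear excitations}

Let $\psi$ be a stationary state of period $2\pi$. The linearization of $F$ is
the symmetric, real-linear operator
\begin{equation}
Lw=Hw+\psi^2\bar w,\qquad
H=\tfrac12(-i\partial_x-\kappa)^2-\epsilon\cos x+2|\psi|^2-\mu .
\end{equation}
We fix the particle number and discard the global phase by working in
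$Y=\{w\in H^1:\av{\bar\psi w}=0\}$, with $L^2$-orthogonal projector $\Pi$. The
linearized dynamics is $\partial_tw=\mathcal Aw$, where $\mathcal A=-i\Pi L$.
It conserves the energy $(w,Lw)$.

The problem splits according to quasimomentum. One sector is the subspace
$Y_0\subset Y$ of $2\pi$-periodic functions. On the remaining sectors $\Pi=1$,
and the Bogoliubov equations are
\begin{equation}
\mathcal L_\xi\binom uv\equiv
\begin{pmatrix}H&\psi^2\\ \bar\psi^2&\bar H\end{pmatrix}\binom uv
=\omega\sigma_z\binom uv,\qquad
\binom uv(x+2\pi)=e^{2\pi i\xi}\binom uv(x),
\label{eq:bog}
\end{equation}
with $\xi=1/M,\dots,(M-1)/M$. A mode has norm $\av{|u|^2-|v|^2}$, and its
energy is $\omega$ times its norm. A mode with real $\omega$ has a conjugate
mode $(\bar v,\bar u)$, with frequency $-\omega$, exponent $-\xi$, and the same
energy.

We call $\psi$ \emph{strongly stable} if $Y=Y_-\oplus Y_+$, where the two
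subspaces are $\mathcal A$-invariant and orthogonal for the energy, $Y_-$ has
finite dimension, and the energy is negative definite on $Y_-$ and positive
definite on $Y_+$. The form
\begin{equation}
Q(w)=(w_+,Lw_+)-(w_-,Lw_-)
\label{eq:Q}
\end{equation}
is then conserved and equivalent to $\|w\|^2$. Hence all Bogoliubov frequencies
are real and all linear perturbations in $Y$ stay bounded. The use of energy
signs to control instabilities is the classical Krein theory \cite{Kapitula}.

\subsection{Uniform currents}
\label{sec:uniform}

For $\epsilon=0$ and $\psi=\pm\sqrt\gamma$, plane waves $(u,v)\propto e^{ikx}$
give
\begin{equation}
\mathcal L=\begin{pmatrix}k^2/2+\gamma-\kappa k&\gamma\\
\gamma&k^2/2+\gamma+\kappa k\end{pmatrix},\qquad
\omega_\pm(k)=-\kappa k\pm E_B(k),
\label{eq:uniform}
\end{equation}
where $E_B(k)=|k|\sqrt{\gamma+k^2/4}$ and $\pm$ is the sign of the norm. The
phonon with the wave number of the lattice has zero frequency at the Landau
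velocity
\begin{equation}
\kappa_c=E_B(1)=\sqrt{\gamma+1/4}.
\end{equation}
At $\kappa=\kappa_c$ the matrix in Eq.~(\ref{eq:uniform}) has positive trace
and determinant $k^2(k^2-1)/4$.

\section{Nonlinear waves}

We construct a family of Bloch waves labeled by a position
$r\in[-\sqrt\gamma,\sqrt\gamma]$ along the path and by a strength $\delta$ of
the lattice. The function $m(r)$ below is the elliptic parameter of the soliton
train. It is positive inside the interval and has simple zeros at both ends.

\begin{theorem}\label{thm:path}
For every $M\ge1$ and $\gamma>0$ there are $\delta_0>0$ and a smooth family of
$2\pi$-periodic stationary states $\psi(r,\delta)$, for $|r|\le\sqrt\gamma$ and
$0\le\delta\le\delta_0$, with mean density $\gamma$ and lattice amplitude
$\epsilon=\delta\,m(r)$, such that:

(i) At $r=-\sqrt\gamma$ and $r=\sqrt\gamma$ the state is the uniform current
with winding number $0$ and $M$, respectively.

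(ii) The lattice velocity is $\kappa=\kappa_0(r)+O(\delta)$, where $\kappa_0$
decreases strictly from $\kappa_c$ to $1-\kappa_c$.

(iii) For $\delta>0$ every state is strongly stable on the whole ring. The
splitting $Y_-\oplus Y_+$ is smooth in $(r,\delta)$, and $Y_-$ has real
dimension $2M$.
\end{theorem}

Subsections \ref{sec:trains}--\ref{sec:nores} analyze the trains at
$\epsilon=0$. Subsection \ref{sec:pinning} adds the lattice and proves the
theorem, and Sec.~\ref{sec:switch} treats the time evolution. Apart from
textbook facts on elliptic functions, the proof of Theorem~\ref{thm:path} uses
only the implicit function theorem and the smooth dependence of isolated
spectral projectors on parameters \cite{Kato}.

\subsection{Dark-soliton trains}
\label{sec:trains}

Let $K$ and $E$ be the complete elliptic integrals of parameter $m\in[0,1)$,
and put
\begin{equation}
h_1=\frac{K(E-K)}{\pi^2},\qquad h_2=h_1+\frac{mK^2}{\pi^2},\qquad
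h_3=\frac{KE}{\pi^2}.
\end{equation}
For $m>0$ one has $h_1<0<h_2<h_3$. For small $m$, $h_{1,2}=\mp m/8+O(m^2)$ and
$h_3=1/4+O(m^2)$. The formulas $\partial_mK=[E-(1-m)K]/[2m(1-m)]$ and
$\partial_mE=(E-K)/2m$ give the Darboux--Halphen system
\begin{equation}
\partial_m(h_i+h_j)=\beta h_ih_j\quad(i\ne j),\qquad
\beta=\frac{\pi^2}{m(1-m)K^2}.
\label{eq:halphen}
\end{equation}
In particular $h_1+h_2<0$ for $m>0$, and $\partial_mh_1<0$ for $m\geq0$. Since
$h_1\to-\infty$ as $m\to1$, the relation $r^2=\gamma+h_1(m)$ defines an
analytic even function $m(r)$ on $[-\sqrt\gamma,\sqrt\gamma]$, with simple
zeros at the ends. Define
\begin{equation}
\rho_j=\gamma+h_j,\qquad r_1=r,\qquad r_{2,3}=\sqrt{\rho_{2,3}},\qquad
2\mu_0=\rho_1+\rho_2+\rho_3 ,
\end{equation}
and let $q$ solve
\begin{equation}
-\tfrac12q''+|q|^2q=\mu_0q,\qquad q(0)=r_1,\qquad q'(0)=ir_2r_3 .
\label{eq:q}
\end{equation}
With $\rho=|q|^2$, the two first integrals are
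\begin{equation}
J=\mathrm{Im}(\bar qq')=r_1r_2r_3,\qquad
2I=|q'|^2+2\mu_0\rho-\rho^2=\rho_1\rho_2+\rho_1\rho_3+\rho_2\rho_3 .
\end{equation}
Thus $\rho'^2=4\mathcal P(\rho)$, where
$\mathcal P=\rho^3-2\mu_0\rho^2+2I\rho-J^2=\prod_j(\rho-\rho_j)$, and we
recover the known density \cite{Carr}
\begin{equation}
\rho(x)=\rho_1+(\rho_2-\rho_1)\sn^2(Kx/\pi\,|\,m).
\label{eq:rho}
\end{equation}
It has period $2\pi$ and mean $\gamma$. Consequently
$q(x+2\pi)=e^{-2\pi i\kappa_0}q(x)$ with $\kappa_0$ analytic in $r$. At $r=0$
we have $q=ir_2\sn(r_3x)$, and we fix $\kappa_0(0)=1/2$. Because
$|J|\av{1/\rho}\to1/2$ as $r\to0$,
\begin{equation}
\kappa_0=-J\av{1/\rho}\quad(r<0),\qquad \kappa_0=1-J\av{1/\rho}\quad(r>0).
\end{equation}
The function $\phi=e^{i\kappa_0x}q$ is a $2\pi$-periodic solution of
Eq.~(\ref{eq:stat}) with $\epsilon=0$. It is analytic in $r$, and its Fourier
coefficients are real because $q(-x)=\bar q(x)$. It runs from
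$\phi=-\sqrt\gamma$ at $\kappa_0=\kappa_c$ to $\phi=\sqrt\gamma e^{ix}$ at
$\kappa_0=1-\kappa_c$, and the mirror map sends $r$ to $-r$. Its momentum
density is $p=(\phi,-i\phi')=J+\gamma\kappa_0$. A dot will denote $d/dr$.

\begin{lemma}\label{lem:mono}
For $|r|<\sqrt\gamma$ one has $\dot\kappa_0<0$. The ratio $\dot p/m$ is
continuous and strictly positive on $[-\sqrt\gamma,\sqrt\gamma]$.
\end{lemma}

\pf For $0<|r|<\sqrt\gamma$ consider
$\mathcal W(I,J,\mu_0)=\int_{\rho_1}^{\rho_2}\sqrt{\mathcal P}\,d\rho/\rho$. On
our family $\mathcal W_I=2\pi$, $\mathcal W_{\mu_0}=-2\pi\gamma$, and
$\mathcal W_J=-2\pi J\av{1/\rho}$. Scaling gives
$3\mathcal W=4I\mathcal W_I+3J\mathcal W_J+2\mu_0\mathcal W_{\mu_0}$.
Differentiating this identity along the family yields
\begin{equation}
3J\,\partial_m\kappa_0=-\partial_mI-\gamma\,\partial_m\mu_0 .
\end{equation}
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the elementary symmetric functions of the
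$h_j$. Then $2\mu_0=3\gamma+\Sigma_1$, $2I=3\gamma^2+2\gamma\Sigma_1+\Sigma_2$,
and $J^2=\gamma^3+\gamma^2\Sigma_1+\gamma\Sigma_2+\Sigma_3$. By
Eq.~(\ref{eq:halphen}),
\begin{equation}
\partial_m\Sigma_1=\tfrac12\beta\Sigma_2,\qquad
\partial_m\Sigma_2=3\beta\Sigma_3,\qquad
\partial_m\Sigma_3=\tfrac12\beta(4\Sigma_1\Sigma_3-\Sigma_2^2).
\end{equation}
Therefore
\begin{equation}
J\partial_m\kappa_0=-\frac\beta4(\gamma\Sigma_2+2\Sigma_3),\qquad
J\partial_mp=\frac\beta4\big[4(\gamma+\Sigma_1)\Sigma_3-\Sigma_2^2\big].
\label{eq:slopes}
\end{equation}
The first expression is positive and the second negative, because $\Sigma_3<0$,
$\Sigma_2=h_1h_2+h_3(h_1+h_2)<0$, and $\gamma+\Sigma_1=r^2+h_2+h_3>0$. Next,
$d/dr=2(r_2r_3\,\partial_mh_1)^{-1}J\partial_m$. The prefactor is finite and
negative, so the stated signs follow, at $r=0$ as well. As $m\to0$ we have
$\beta\sim4/m$, $\Sigma_3\sim-m^2/256$ and $\Sigma_2=O(m^2)$. Hence
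$J\partial_mp\sim-\kappa_c^2m/64$, which gives a positive limit for $\dot p/m$
at both ends. \eop

\subsection{Excitations with the period of the lattice}

For the interior of the family, the stability in this sector is essentially
known \cite{GallayHaragus}. We need a version that includes the two uniform
states. Define
\begin{equation}
\zeta=\frac{\Pi(-i\phi')}{m}=\frac{-i\phi'-p\phi/\gamma}{m}.
\end{equation}
The numerator vanishes at both ends, so $\zeta$ is analytic on the closed
interval. Both $\zeta$ and $\dot\phi$ lie in $Y_0$ and have real Fourier
coefficients. Differentiating Eq.~(\ref{eq:stat}) and using
$L(i\phi)=L\phi'=0$, we find
\begin{equation}
\Pi L\dot\phi=m\dot\kappa_0\zeta,\qquad L(i\zeta)=0,\qquad
(\zeta,\dot\phi)=\frac{\dot p}{2m}>0 .
\label{eq:jordan}
\end{equation}
The plane $Z=\mathrm{span}_{\mathbb R}\{\dot\phi,i\zeta\}$ is therefore
invariant, and $\mathcal A$ is nilpotent on it. The symplectic form
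$(iw_1,w_2)$ is nondegenerate on $Z$. Its symplectic complement
\begin{equation}
Z^c=\{w\in Y_0:(i\dot\phi,w)=(\zeta,w)=0\}
\end{equation}
is invariant, is orthogonal to $Z$ for the energy, and satisfies
$Y_0=Z\oplus Z^c$.

\begin{lemma}\label{lem:cell}
For all $|r|\le\sqrt\gamma$ the energy is positive definite on $Z^c$.
\end{lemma}

\pf At the ends, Eq.~(\ref{eq:uniform}) with integer $k\ne0$ shows that the
energy is nonnegative on $Y_0$, with a kernel of real dimension two. This
kernel is $Z$ by Eq.~(\ref{eq:jordan}), so the claim holds there. By continuity
it remains to exclude null vectors for $|r|<\sqrt\gamma$.

A null vector $w\in Z^c$ satisfies $\Pi Lw=0$, so $Lw$ is a multiple of $\phi$.
The multiple is real because $L(i\phi)=0$. Thus $e^{-i\kappa_0x}w$ is tangent
to the five-dimensional manifold of solutions of the differential equation in
(\ref{eq:q}), with $\mu_0$ allowed to vary. Since $0<m<1$, local coordinates on
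this manifold are the global phase, the position of the density minimum, and
$r_1,r_2,r_3$. The last two can be replaced by the density period $\Lambda$ and
the mean density. Indeed $\rho_3-\rho_1=4K^2/\Lambda^2$,
$\rho_2-\rho_1=m(\rho_3-\rho_1)$, and $\av\rho=r^2+4K(K-E)/\Lambda^2$, whose
$m$ derivative is positive.

The density variation $2\,\mathrm{Re}(\bar\phi w)$ is periodic. This excludes a
change of $\Lambda$, which would add a term proportional to $x\rho'$. It also
has zero mean, which excludes a change of $\av\rho$. Hence $w$ is a real
combination of $i\phi$, $\phi'$ and $\dot\phi-i\dot\kappa_0x\phi$. The last
function is not periodic, by Lemma~\ref{lem:mono}. So
$w\in\mathbb R\,i\zeta\subset Z$, and $w=0$. \eop

\subsection{Absence of resonances}
\label{sec:nores}

We now turn to the perturbations that break the periodicity of the lattice.

\begin{lemma}\label{lem:nores}
Let $\gamma>0$, $|r|\le\sqrt\gamma$ and $0<\xi<1$. For the train $\phi$, the
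operator $\mathcal L_\xi$ is invertible and has exactly two negative
eigenvalues. The Bogoliubov operator $\sigma_z\mathcal L_\xi$ has two distinct
real eigenvalues that are algebraically simple and whose modes have negative
energy.
\end{lemma}

It follows that the energy is positive definite on the invariant complement of
these two modes. They are therefore the only negative-energy modes of the
sector, and no other mode shares their frequencies. The proof occupies the rest
of this subsection.

\subsubsection{The ends of the path}

By the mirror symmetry it suffices to treat the constant state at
$\kappa=\kappa_c$. Among $k\in\xi+\mathbb Z$, the determinant $k^2(k^2-1)/4$ is
negative for $k=\xi$ and $k=\xi-1$, and positive otherwise. This gives the
statement on $\mathcal L_\xi$. The negative-energy modes have frequencies
$\omega_+(\xi)<0$ and $\omega_-(\xi-1)>0$. The second is conjugate to
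$\omega_+(1-\xi)$, so we need only consider the first.

All other $\omega_+(k)$ of the sector are positive. A coincidence
$\omega_+(\xi)=\omega_-(\xi-j)$ would require
\begin{equation}
E_B(\xi)+E_B(j-\xi)=jE_B(1).
\end{equation}
This is impossible for $j\le0$. For $j=1$ the left side is too small, since
$E_B(k)/k$ increases on $k>0$. For $j\ge2$, strict convexity makes it larger
than $2E_B(j/2)\ge jE_B(1)$. The eigenvalue is thus simple.

\subsubsection{Exact modes}

From now on $|r|<\sqrt\gamma$, so that $|r_1|<r_2<r_3$. We use the squared
eigenfunctions of the Zakharov--Shabat problem, as in Ref.~\cite{Bottman}. For
real $\lambda$ let
\begin{equation}
\mathsf X=\begin{pmatrix}i\lambda&q\\ \bar q&-i\lambda\end{pmatrix},\quad
\mathsf B=\begin{pmatrix}a&b\\-\bar b&-a\end{pmatrix},\quad
a=\lambda^2+\frac{\rho-\mu_0}{2},\quad b=-i\lambda q-\frac{q'}2 .
\end{equation}
Equation (\ref{eq:q}) gives $\mathsf B'=[\mathsf X,\mathsf B]$. The square of
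$\mathsf B$ is the scalar
\begin{equation}
\mathcal R(\lambda)=a^2-|b|^2
=\lambda^4-\mu_0\lambda^2-J\lambda+\tfrac14(\mu_0^2-2I),
\label{eq:R}
\end{equation}
whose roots, in increasing order, are
\begin{equation}
\lambda_1=\frac{r_1-r_2-r_3}2,\quad \lambda_2=\frac{r_2-r_1-r_3}2,\quad
\lambda_3=\frac{r_3-r_1-r_2}2,\quad \lambda_4=\frac{r_1+r_2+r_3}2 .
\label{eq:roots}
\end{equation}
We have $\mathcal R>0$ on the middle interval $(\lambda_2,\lambda_3)$ and on
the outer intervals $\lambda<\lambda_1$ and $\lambda>\lambda_4$. On these
intervals $a$ cannot vanish. At their edges,
\begin{equation}
2a(\lambda_{1,2})=\rho-r_1r_2\pm r_3(r_2-r_1),\qquad
2a(\lambda_{4,3})=\rho+r_1r_2\pm r_3(r_2+r_1).
\label{eq:aedge}
\end{equation}
Since $r_1^2\le\rho\le r_2^2$, it follows that $a<0$ on the middle interval and
$a>0$ on the outer ones, edges included. Put
$y=\mathrm{sgn}(a)\sqrt{\mathcal R}$.

Take $\chi\neq0$ with $\chi'=\mathsf X\chi$ and $\mathsf B\chi=y\chi$. The
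second condition is preserved by the first. Differentiating twice gives
\begin{align}
-\tfrac12(\chi_1^2)''+(2\rho-\mu_0)\chi_1^2+q^2\chi_2^2
&=2\chi_1(\mathsf B\chi)_1,\nonumber\\
-\tfrac12(\chi_2^2)''+(2\rho-\mu_0)\chi_2^2+\bar q^2\chi_1^2
&=-2\chi_2(\mathsf B\chi)_2 .
\end{align}
So $(u,v)=(e^{i\kappa_0x}\chi_1^2,\,e^{-i\kappa_0x}\chi_2^2)$ solves the
Bogoliubov equations with $\omega=2y$. From $\chi_2/\chi_1=-\bar b/(a+y)$ we
get $|\chi_2/\chi_1|^2=(a-y)/(a+y)<1$, so the norm is positive. The modes of
the middle interval therefore have negative energy.

The same ratio, inserted in $\chi_1'/\chi_1=i\lambda+q\chi_2/\chi_1$, shows
that $(u,v)$ is $e^{ikx}$ times a periodic function, with
\begin{equation}
k(\lambda)=\kappa_0+2\lambda-\Big\langle\frac{2\lambda\rho+J}{a+y}\Big\rangle .
\label{eq:k}
\end{equation}
Integrating the identity
$(\chi^\dagger\sigma_z\partial_\lambda\chi)'=i\chi^\dagger\chi$ over a period
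gives
\begin{equation}
\frac{dk}{d\lambda}
=\frac{2\av{\chi^\dagger\chi}}{\chi^\dagger\sigma_z\chi}
=\frac{2\av a}{y}>0 .
\label{eq:dk}
\end{equation}

At an edge, $|b|=|a|\neq0$ and $b'=2i\lambda b-2aq$. Equation (\ref{eq:k}) then
becomes $k(\lambda_j)=\kappa_0+\av{\mathrm{Im}(b'/b)}$. This is the winding
number of the periodic function $e^{i\kappa_0x}b$, so it is an integer
independent of $r$. At $r=0$ we have
$b\propto\tfrac12r_3\cn\dn+i\lambda_j\sn$, whose phase changes by
$\pi\,\mathrm{sgn}\lambda_j$ over a cell. With $\kappa_0(0)=1/2$ we conclude
that
\begin{equation}
k(\lambda_1)=k(\lambda_2)=0,\qquad k(\lambda_3)=k(\lambda_4)=1 .
\label{eq:kedge}
\end{equation}

\subsubsection{Ordering of the quasimomenta}

Let $\omega_*^2/4$ be the maximum of $\mathcal R$ on the middle interval, with
$\omega_*>0$. For $0<\omega\le\omega_*$ the equation $\mathcal R=\omega^2/4$
has four real roots
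\begin{equation}
\ell_1<\lambda_1<\lambda_2<\ell_2\le\ell_3<\lambda_3<\lambda_4<\ell_4 .
\end{equation}
Set $A_j(\omega)=|k(\ell_j)-k(\lambda_j)|$. The central step is the pair of
inequalities
\begin{equation}
A_1(\omega)<A_2(\omega),\qquad A_4(\omega)<A_3(\omega),
\qquad 0<\omega\le\omega_* .
\label{eq:key}
\end{equation}
In physical terms, a sound wave of given frequency is always longer than the
corresponding vibration of the soliton train.

To prove them, note that subtracting $\omega^2/4$ from Eq.~(\ref{eq:R}) only
replaces $2I$ by $2I+\omega^2$. The $\ell_j$ therefore have the form
(\ref{eq:roots}) with new numbers $|\tilde r_1|<\tilde r_2\le\tilde r_3$, whose
squares $\tilde\rho_j$ are the roots of $\mathcal P(\rho)+\omega^2\rho$. For
$\omega<\omega_*$ define the positive quantities
\begin{equation}
\Delta=\tilde r_2-\tilde r_1,\qquad U=\tilde\rho_3-\tilde r_1\tilde r_2,\qquad
S=\sqrt{(\tilde\rho_3-\tilde\rho_1)(\tilde\rho_3-\tilde\rho_2)} .
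\end{equation}
They satisfy $S^2=U^2-\tilde\rho_3\Delta^2$, and so $U\ge S$.

By Eq.~(\ref{eq:dk}), $dA_j/d\omega=2|\av a|/|\partial_\lambda\mathcal R|$ at
$\lambda=\ell_j$. With $G=\gamma-\tilde r_1\tilde r_2$, the numerators for
$j=1,2$ are $\tilde r_3\Delta\pm G$, as in Eq.~(\ref{eq:aedge}). The
denominators are products of root differences and equal
$\Delta(U\pm\tilde r_3\Delta)$. Using $G=U-(\tilde\rho_3-\gamma)$, we obtain
\begin{equation}
\frac{d(A_2-A_1)}{d\omega}
=\frac1\Delta\left[\frac{\tilde r_3\Delta-G}{U-\tilde r_3\Delta}
-\frac{\tilde r_3\Delta+G}{U+\tilde r_3\Delta}\right]
=\frac{2\,[\,U(\tilde\rho_3-\gamma)-S^2\,]}{\Delta\,S^2}.
\label{eq:dA}
\end{equation}
Since $U\ge S$, this is positive provided that
\begin{equation}
\tilde\rho_3-S>\gamma .
\label{eq:key2}
\end{equation}

At $\omega=0$, inequality (\ref{eq:key2}) reads $KE>\sqrt{1-m}\,K^2$. It holds
because $E/K$ is the mean of $\tfrac12[\dn^2z+\dn^2(z+K)]$, while
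$\dn z\,\dn(z+K)=\sqrt{1-m}$.

For $\omega>0$ we show that $\tilde\rho_3-S$ does not decrease. The roots move
according to
\begin{equation}
\frac{d\tilde\rho_j}{d\omega^2}
=-\frac{\tilde\rho_j}{\prod_{i\ne j}(\tilde\rho_j-\tilde\rho_i)} .
\end{equation}
Thus $\tilde\rho_1$ and $\tilde\rho_3$ do not increase, and the sum of the
three roots is constant. With
$\vartheta=[(\tilde\rho_3-\tilde\rho_2)/(\tilde\rho_3-\tilde\rho_1)]^{1/2}
\in(0,1)$,
\begin{equation}
\frac{d(\tilde\rho_3-S)}{d\omega^2}
=\frac12\Big(\frac1\vartheta-\vartheta\Big)
\Big|\frac{d\tilde\rho_1}{d\omega^2}\Big|
+\Big(\frac1\vartheta+\frac\vartheta2-1\Big)
\Big|\frac{d\tilde\rho_3}{d\omega^2}\Big|\ge0 .
\end{equation}
This proves (\ref{eq:key2}). Integrating Eq.~(\ref{eq:dA}) from
$A_1(0)=A_2(0)=0$ gives the first inequality in (\ref{eq:key}). The second
follows from the same calculation with $\tilde r_1\to-\tilde r_1$.

\subsubsection{Simplicity of the negative-energy modes}

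At frequency $-\omega$ we now know four solutions of the Bogoliubov equations.
Two are the modes at $\ell_2$ and $\ell_3$, and two are the conjugates of the
modes at $\ell_1$ and $\ell_4$. By Eqs.~(\ref{eq:dk}), (\ref{eq:kedge}) and
(\ref{eq:key}), their exponents modulo $1$ are ordered as
\begin{equation}
0<A_1<A_2\le1-A_3<1-A_4<1 .
\label{eq:order}
\end{equation}
For $\omega<\omega_*$ the four exponents are distinct. The solutions then form
a basis for this fourth-order system, and each exponent belongs to just one of
them. For $\omega=\omega_*$ the two middle solutions coincide. Their $\lambda$
derivative is another solution, since $dy/d\lambda=0$ there, and it grows
linearly in $x$, since $dk/d\lambda\ne0$. So in this case too there is only one
Bloch solution for each exponent.

Given $\xi\in(0,1)$, there is a unique $\lambda$ in the middle interval with
$k(\lambda)=\xi$. Its frequency $2y<0$ is thus a geometrically simple
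eigenvalue of $\sigma_z\mathcal L_\xi$. It is also algebraically simple,
because an eigenvector that starts a Jordan chain has zero norm. The conjugate
of the mode with $k=1-\xi$ provides a second simple eigenvalue, which is
positive and also has negative energy.

Finally, all four Floquet multipliers tend to $1$ as $\omega\to0$. By
continuity of the monodromy matrix, no zero-frequency solution has exponent
$\xi\in(0,1)$, so $\mathcal L_\xi$ is invertible for every $r$. Its number of
negative eigenvalues therefore equals the value $2$ found at the ends. This
proves Lemma~\ref{lem:nores}. \eop

\subsection{Pinning by the lattice}
\label{sec:pinning}

\subsubsection{Continuation of the trains}

The trains bifurcate from the uniform states, so a direct continuation in
$\epsilon$ is singular at the ends of the path. As is usual in bifurcation
theory \cite{CR}, we divide by the amplitude. Write
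\begin{equation}
\psi=\phi+mw,\quad \epsilon=m\delta,\quad \kappa=\kappa_0+\kappa_1,\quad
\mu=\mu_0+\tfrac12\kappa_1^2-\kappa_1J/\gamma+m\mu_1 ,
\label{eq:ansatz}
\end{equation}
where $w\in H^2$ is $2\pi$-periodic with real Fourier coefficients. Since
$(-i\partial_x-\kappa_0)\phi=m\zeta+J\phi/\gamma$, the quotient $F(\psi)/m$ is
smooth on the closed interval of $r$. We solve
\begin{equation}
F(\psi)/m=0,\qquad (\phi,w)+\tfrac m2(w,w)=0,\qquad(\zeta,w)=0 .
\label{eq:system}
\end{equation}
The second equation fixes the mean density at $\gamma$. For $\delta=0$ the
system is solved by $(w,\kappa_1,\mu_1)=0$, and its linearization there is
\begin{equation}
Lw-\kappa_1\zeta-\mu_1\phi=\delta\cos x\,\phi,\qquad(\phi,w)=(\zeta,w)=0 .
\label{eq:lin}
\end{equation}
This is a Fredholm problem of index zero. In the homogeneous problem, the
constraints and the reality of the Fourier coefficients put $w$ in $Z^c$, and
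the equation gives $(w,Lw)=0$. Lemma~\ref{lem:cell} forces $w=0$, and then
$\kappa_1=\mu_1=0$.

The implicit function theorem and compactness in $r$ now give a unique small
solution, smooth for $|r|\le\sqrt\gamma$ and $|\delta|\le\delta_0$. Statement
(i) of Theorem~\ref{thm:path} follows from $m=0$ at the ends, and (ii) follows
from Lemma~\ref{lem:mono}.

Define the density modulation $f(r,\delta)=-\av{|\psi|^2\cos x}$. The ratio
$f/m$ is smooth. At $\delta=0$ it is positive inside the interval, because
$\rho$ is even and increases on $[0,\pi]$. It equals $1/16$ at the ends,
because $\rho=\gamma-(m/8)\cos x+O(m^2)$. After reducing $\delta_0$, we have
$f/m>0$ throughout. Pairing Eq.~(\ref{eq:lin}) with $\dot\phi$ gives the
velocity to first order,
\begin{equation}
\kappa=\kappa_0+\delta\,\frac{m\,\partial_rf(r,0)}{\dot p}+O(\delta^2).
\end{equation}
In particular the path starts at
$\kappa=\kappa_c+4\gamma\delta/\kappa_c+O(\delta^2)$.

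\subsubsection{Stability}

Consider first the $M-1$ sectors with $\xi\ne0$. The properties in
Lemma~\ref{lem:nores} persist under small perturbations. In particular, the two
simple eigenvalues stay real, because the spectrum is symmetric under complex
conjugation. There are finitely many sectors and the range of $r$ is compact,
so a single $\delta_0>0$ works for all of them. In each sector the two
negative-energy modes and their complement give the required splitting, with
smooth projectors.

In the sector $Y_0$, zero is an isolated eigenvalue of $\mathcal A$ at
$\delta=0$. By Lemma~\ref{lem:cell} its generalized eigenspace is exactly $Z$.
This plane continues smoothly to an invariant plane $Z_\delta$. The symplectic
complement of $Z_\delta$ is invariant and orthogonal to it for the energy, and
the energy remains positive definite on that complement. It remains to show
that the energy is negative definite on $Z_\delta$ for $\delta>0$. For this it
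suffices to find any plane in $Y_0$ on which it is negative definite.

We take $w_1=\partial_r\psi$ and $w_2=\Pi\psi'/m$, both smooth up to the ends.
Their Fourier coefficients are real and imaginary, respectively. The operator
$L$ preserves each of these classes, so $(w_1,Lw_2)=0$. Differentiating
Eq.~(\ref{eq:stat}) in $x$ gives $L\psi'=-\epsilon\sin x\,\psi$. Together with
$L(i\psi)=0$, this yields
\begin{equation}
(w_2,Lw_2)=-\frac\delta2\,\frac fm<0 .
\end{equation}
Differentiating Eq.~(\ref{eq:stat}) in $r$, and writing $p=(\psi,-i\psi')$,
gives
\begin{equation}
D(r,\delta)\equiv(w_1,Lw_1)
=\tfrac12\,\partial_r\kappa\,\partial_rp-\tfrac12\,\delta\,\dot m\,\partial_rf .
\end{equation}
By Lemma~\ref{lem:mono}, $D(r,0)<0$ inside the interval and $D(r,0)=0$ at the
ends. At the ends $\psi$ is a plane wave, so $\partial_rp=0$ for all $\delta$,
and $\partial_\delta D=-\dot m^2/32<0$ at $\delta=0$. Near the ends, therefore,
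$D(r,\delta)<D(r,0)\le0$ for small $\delta>0$. Elsewhere $D<0$ by continuity.

After a last reduction of $\delta_0$, the energy is negative definite on
$Z_\delta$ for all $r$ and all $0<\delta\le\delta_0$. Adding the sectors gives
$\dim Y_-=2+2(M-1)=2M$. This completes the proof of Theorem~\ref{thm:path}.
\eop

By uniqueness, the mirror map sends $\psi(r,\delta)$ to $\psi(-r,\delta)$. The
state at $r=0$ thus has $\hat\Omega=M/2$ and nodes at the $M$ minima of the
lattice. In the classification of Ref.~\cite{Source}, the path runs through the
bottom of the second band.

\subsection{Persistent current switch}
\label{sec:switch}

\subsubsection{The protocol}

Any curve that crosses the rectangle $|r|\le\sqrt\gamma$, $0<\delta\le\delta_0$
from $r=-\sqrt\gamma$ to $r=\sqrt\gamma$ is a stable protocol. The simplest has
constant $\delta$. In the original units the rotation rate goes, up to
$O(\delta)$, from
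\begin{equation}
\hat\Omega_c=\sqrt{\frac{M^2}4+\frac{M\eta}{2\pi}}
\qquad\text{down to}\qquad M-\hat\Omega_c .
\end{equation}
A Galilean boost $\hat\Omega\to\hat\Omega+l$ gives the switch $l\to l+M$ for
any integer $l$, and reversing the curve gives the opposite switch.

The sweep can also be made at a fixed depth $\epsilon_0<\delta_0m(0)$, by
choosing $\delta=\min\{\delta_0,\epsilon_0/m\}$. The lattice is then raised,
held constant, and lowered. While it is held, the rotation rate decreases
monotonically. Indeed, $d\kappa/dr<0$ at $r=0$. If this derivative vanished
somewhere, $d\psi/dr=\dot\phi+O(\delta)\ne0$ would be a null vector of the
energy, contradicting strong stability.

It is easy to see how the instability of the lowest band is avoided. In a
shallow lattice it comes from the resonance $E_B(\xi)+E_B(1-\xi)=\kappa$
\cite{WuNiu}, which lies below $\kappa_c$. Here the lattice is switched on only
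beyond that velocity. Both phonons then have negative energy, and
Lemma~\ref{lem:nores} shows that no other resonance takes their place.

\subsubsection{Error bounds}

Adiabatic theorems for the Gross-Pitaevskii equation are available for ground
states \cite{Bachmann}. Our states are saddles of the energy, but the standard
adiabatic expansion applies once the energy is replaced by the form $Q$. Let
$d(\Psi,\psi)=\min_\alpha\|\Psi-e^{i\alpha}\psi\|$.

\begin{theorem}\label{thm:dyn}
Let $(r(\tau),\delta(\tau))$, $0\le\tau\le1$, be a smooth curve across the
rectangle, with all derivatives zero at $\tau=0$ and $\tau=1$. Drive
Eq.~(\ref{eq:GP}) with the corresponding $\kappa$ and $\epsilon$ at $\tau=t/T$.
For every $n\ge2$ there are constants $c,C,T_0>0$ with the following property.
If $T\ge T_0$, and $\Psi(0)\in H^1$ has mean density $\gamma$ and
$d_0=d(\Psi(0),\sqrt\gamma)\le c/T$, then
\begin{equation}
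\sup_{0\le t\le T}d\big(\Psi(t),\psi(t/T)\big)\le C\,(d_0+T^{-1}),\qquad
d\big(\Psi(T),\sqrt\gamma e^{ix}\big)\le C\,(d_0+T^{-n}).
\end{equation}
No symmetry of $\Psi(0)$ is assumed.
\end{theorem}

\pf The defocusing equation (\ref{eq:GP}) is globally well posed in $H^1$ and
preserves smoothness, so by approximation we may assume smooth data. Near the
path write
\begin{equation}
\Psi=e^{-i\int\mu\,dt-i\alpha(t)}(\nu\psi+w),\qquad w\in Y,\qquad
\nu=\sqrt{1-\av{|w|^2}/\gamma}.
\end{equation}
Then $\|w\|$ is comparable to $d(\Psi,\psi)$. Since $H^1$ is an algebra,
$F(\nu\psi+w)=Lw+\mathcal N(w)$, where $\mathcal N:H^1\to H^1$ is smooth and of
second order in $w$. Note that $\av{\bar\psi\,\partial_\tau\psi}=0$, because
$\psi$ has real Fourier coefficients and fixed norm. Projecting
Eq.~(\ref{eq:GP}) on $\psi$ and on $Y$ gives
\begin{align}
\gamma\nu\,\partial_t\alpha&=(L\psi,w)+(\psi,\mathcal N)
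+T^{-1}(\partial_\tau\psi,iw),\nonumber\\
\Pi\,\partial_tw&=\mathcal Aw-T^{-1}\partial_\tau\psi+\mathcal B(w),
\label{eq:w}
\end{align}
where
$\mathcal B=T^{-1}(1-\nu)\partial_\tau\psi+i(\partial_t\alpha)w-i\Pi\mathcal N$.
This term is again smooth on $H^1$ and of second order in $w$.

The operator $\mathcal A$ is invertible on $Y_0$ along the curve. We can
therefore solve Eq.~(\ref{eq:w}) order by order with
$W=\sum_{j=1}^nT^{-j}W_j(\tau)$. Here $\mathcal AW_1=\partial_\tau\psi$, and
$\mathcal AW_j$ is $\Pi\partial_\tau W_{j-1}$ plus a polynomial in
$W_1,\dots,W_{j-1}$ without constant term. The $W_j$ are smooth, and by
induction they vanish with all $\tau$ derivatives at $\tau=0,1$. The residual
is $O(T^{-n-1})$ in $H^1$.

Put $z=w-W$. The form $Q$ of Eq.~(\ref{eq:Q}) is uniformly equivalent to the
squared $H^1$ norm, depends smoothly on $\tau$, and is conserved by
$\mathcal A$ at fixed $\tau$. Also
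$\|\mathcal B(W+z)-\mathcal B(W)\|\le C(T^{-1}+\|z\|)\|z\|$. Hence
\begin{equation}
\frac{d}{dt}Q(z)\le C\big(T^{-1}+\|z\|\big)Q(z)+CT^{-n-1}Q(z)^{1/2}.
\end{equation}
As long as $\|z\|\le1/T$, Gronwall's inequality gives
$\|z(t)\|\le C(d_0+T^{-n})$ for $t\le T$. For small $c$ and large $T_0$ this is
less than $1/(2T)$, so the estimate holds on all of $[0,T]$. Both claims
follow, since $W=O(1/T)$ and $W=0$ at $t=T$. \eop

Once the lattice is off, the quantity
$\av{|(-i\partial_x-1)\Psi|^2+(|\Psi|^2-\gamma)^2}$ is conserved, and it
controls $d(\Psi,\sqrt\gamma e^{ix})$. The final state therefore stays close to
the uniform current, without nodes and with winding number exactly $M$, for all
later times.

The atom number need not be tuned exactly. Along a fixed curve the energy is
nondegenerate and the spectrum on $Y_-$ is isolated within each sector. The
implicit function theorem therefore continues the whole path, with the same
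$\kappa(\tau)$ and $\epsilon(\tau)$, to nearby values of $\gamma$. Strong
stability persists, and the end states remain uniform by uniqueness. The same
argument covers a sufficiently small quintic term $|\Psi|^4\Psi$.

\section{Conclusions}

For every number of sites and every repulsive interaction strength, a
sufficiently shallow rotating ring lattice connects currents that differ by $M$
quanta through dynamically stable Bloch waves. This removes the two
restrictions of the lowest-band switch of Ref.~\cite{Source}, namely the
unstable window and the condition $\eta<\pi Ms/8$. It also establishes, with an
$M$-site lattice, the passage through several solitons suggested in
Ref.~\cite{Fialko}. The switch can be made arbitrarily slow. Initial errors up
to order $1/T$ are amplified by a bounded factor, where an unstable window
amplifies them exponentially in $T$.

The reason is the ordering (\ref{eq:order}), which keeps the vibrations of a
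dark-soliton train out of resonance with its sound waves. Because of it, the
stability of the trains does not depend on the integrability of the model.

Our results concern the one-dimensional mean-field equation without
dissipation, which could excite the $M$ negative-energy modes. They give no
value for $\delta_0$ and no uniformity in $M$ or $\eta$. In particular, they do
not decide whether the depth $s=2$ used in Ref.~\cite{Source} is admissible.
Finding the largest admissible depth, which bears on how fast the switch can be
operated, remains open.

\end{document}
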